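\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{ut}{Theorem}
\newtheorem{ul}[ut]{Lemma}
\newtheorem{uc}[ut]{Corollary}
\newtheorem*{uq}{Question}
\newtheorem{ue}{Example}
\theoremstyle{remark}
\newtheorem*{ur}{Remark}
\newtheorem{ucl}{Claim}

\newcommand{\cov}{\operatorname{cov}(\mathcal M)}
\newcommand{\non}{\operatorname{non}(\mathcal M)}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\begin{frontmatter}

\title{On biconnected sets and a conjecture of Erd\H{o}s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A biconnected plane set without a dispersion point was constructed in 1937 from the Continuum Hypothesis. We construct one in ZFC. It is widely-connected, and any fewer than $\cov$ of its non-degenerate connected subsets have a common point. This is best possible: if a connected separable metric space has no dispersion point, then it has a family of at most $\cov$ non-degenerate connected subsets with empty intersection. We also consider Erd\H{o}s's 1944 conjecture that every connected set has a non-degenerate connected subset whose complement has the cardinality of the continuum. Rudin refuted it under the Continuum Hypothesis. We show that for separable metric spaces it is independent of ZFC, and that it is equivalent to $\cov<\cc$ when $\cc$ is regular.
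\end{abstract}

\end{frontmatter}

\section{Introduction}

We study two classical problems on how much the connected subsets of a connected set can be made to overlap.

A connected space $X$ is \textit{biconnected} if it cannot be partitioned into two non-degenerate connected sets. Equivalently, every two non-degenerate connected subsets of $X$ intersect \cite{kk}. A \textit{dispersion point} of $X$ is a point that belongs to all of its non-degenerate connected subsets. The fan of Knaster and Kuratowski \cite{kk} is biconnected because it has such a point. A connected space all of whose non-degenerate connected subsets are dense is called \textit{widely-connected} \cite{swi}.

\begin{uq}Let $X$ be a non-degenerate connected separable metric space.
\begin{enumerate}[label=\textnormal{(\Alph*)}]
\item If $X$ is biconnected, must $X$ have a dispersion point?
\item Must $X$ have a non-degenerate connected subset $N$ such that $|X\setminus N|=\cc$?
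\end{enumerate}
\end{uq}

Question (A) goes back to Knaster and Kuratowski. Assuming the Continuum Hypothesis (CH), E.W. Miller \cite{mil} answered it with a widely-connected biconnected subset of the plane. M.E. Rudin gave further counterexamples under CH \cite{rud1} and Martin's Axiom \cite{rud2}. The existence question appears under Erd\H{o}s's name in Rudin's problem list \cite{rud3}; see also \cite{pearl}. Countable Hausdorff examples are known \cite{tz}, but Lipham \cite[Section 7]{lip} reports that those of Miller and Rudin are the only known metric ones. To our knowledge, no metric example has been obtained in ZFC.

Erd\H{o}s \cite{erd} proved that $X\setminus N$ can always be made infinite, and conjectured a positive answer to (B). Under CH, Rudin \cite{rud1} constructed a connected plane set whose non-degenerate connected subsets are all co-countable. Gruenhage \cite{gru} obtained ``co-finite'' in non-metrizable spaces, again with additional axioms. These results leave open whether the conjecture can be refuted in ZFC.

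\subsection{Notation and terminology}

We work in ZFC, and $\cc=2^{\aleph_0}$.
\begin{itemize}
\item A set is \textit{non-degenerate} if it has more than one point.
\item A \textit{separator} of $X$ is a closed set whose complement is the union of two disjoint non-empty open sets.
\item As in \cite{lipb}, $X$ is \textit{indecomposable} if each connected subset of $X$ is dense or nowhere dense.
\item $\cov$ is the least number of meager sets needed to cover $\mathbb R$, or any other non-empty perfect Polish space. $\non$ is the least cardinality of a non-meager subset of $\mathbb R$.
\item Functions are identified with their graphs.
\end{itemize}

We have $\aleph_1\leq\cov\leq\cc$. Martin's Axiom implies $\cov=\non=\cc$, whereas $\cov=\aleph_1<\aleph_2=\cc$ in the random and Sacks models \cite{bj,bla}. We will use three standard facts. The first two are due to Bartoszy\'nski \cite{bar} (see \cite[Section 2.4]{bj}), and the third can be found in \cite[Section 7]{bla}.
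\begin{enumerate}[label=(F\arabic*)]
\item There is $G\subseteq\omega^\omega$ with $|G|=\cov$ such that for every $\varphi\in\omega^\omega$, some $g\in G$ satisfies $g(i)\neq\varphi(i)$ for all $i$.
\item If $\Psi\subseteq\omega^\omega$ and $|\Psi|<\non$, then there is a countable $G\subseteq\omega^\omega$ such that for every $\varphi\in\Psi$, some $g\in G$ satisfies $g(i)\neq\varphi(i)$ for all $i$.
\item Given fewer than $\cov$ dense subsets of a countable partial order, there is a filter meeting all of them.
\end{enumerate}
The first two are usually stated with ``all but finitely many $i$''. Closing $G$ under finite modifications gives the versions above.

\subsection{Summary of results and main example}

Our main example (Example \ref{e1}) answers Question (A) in ZFC. It is a widely-connected plane set in which any fewer than $\cov$ non-degenerate connected subsets have a common point. In particular, any countably many do.

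This cannot be improved. If any $\cov$ non-degenerate connected subsets of a connected separable metric space have a common point, then all of them do (Theorem \ref{helly}). So the implication in (A) becomes true when ``two connected subsets'' is replaced by ``$\kappa$ connected subsets'' precisely if $\kappa\geq\cov$ (Corollary \ref{exact}).

Question (B) has a positive answer if $\cov<\cf(\cc)$ (Theorem \ref{erdos}), and a negative answer in the plane if $\cov=\cc$ (Example \ref{e2}). Erd\H{o}s's conjecture is therefore independent of ZFC, and for regular $\cc$ it is equivalent to $\cov<\cc$ (Corollary \ref{indep}). Theorem \ref{erdos} also shows that Rudin's co-countable example cannot exist under Martin's Axiom with $\cc>\aleph_1$.

Both examples follow the plan of Miller \cite{mil} and Rudin \cite{rud1}. Inside an indecomposable continuum, one alternates between putting a point on a separator, to keep the set connected, and forbidding all but countably many points of another separator. The difficulty is that the separators already forbidden may cover the next one to be met. Under CH this is prevented by the Baire Category Theorem. In Example \ref{e1} we make each forbidden point carry a label that identifies its separator. The perfect set theorem for analytic sets then reduces the covering problem to countably many separators.

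\section{Results for separable metrizable spaces}\label{general}

In this section $X$ is a non-degenerate connected separable metric space. All sufficiently small spheres about a point of $X$ are separators, and so they are non-empty. Hence every non-empty open subset of $X$ has cardinality $\cc$.

\begin{ul}\label{meet}If $N\subseteq X$ meets every separator of $X$, then $N$ is dense and connected.\end{ul}

\begin{proof}Every non-empty open set contains a separator, so $N$ is dense. If $N$ were the union of two non-empty separated sets, these would have disjoint open neighborhoods $U$ and $V$. Then $X\setminus(U\cup V)$ would be a separator missing $N$.\end{proof}

Let $Y$ be the intersection of all closed connected subsets of $X$ that have non-empty interior. Note that $Y=X$ if and only if $X$ is indecomposable.

The next lemma describes the separators of $X$ using only countably many sets. Its proof shrinks a closed set to one of its components by a transfinite sequence of relatively clopen sets. The same device underlies the component ordinals of \cite[Section 2]{lip2}. It lets us avoid assuming that $X$ is strongly indecomposable in the sense of \cite{lipb}.

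\begin{ul}\label{key}There are closed sets $H_{i,n}\subseteq X$ \textnormal($i,n<\omega$\textnormal) such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item for each $i$, the sets $H_{i,0},H_{i,1},\dots$ are pairwise disjoint; and
\item if $S$ is a separator of $X$ and $Y\not\subseteq S$, then there exists $i$ such that $S\cap H_{i,n}\neq\varnothing$ for all $n$.
\end{enumerate}
\end{ul}

\begin{proof}Fix a countable basis $\mathcal B$ and a countable dense set $D$. For each $B\in\mathcal B$ and $x\in D\setminus B$, choose a decreasing sequence of closed sets $F_\alpha\ni x$ as follows. Put $F_0=X\setminus B$. If $F_\alpha$ is not connected, let $F_{\alpha+1}$ be a relatively clopen proper subset of $F_\alpha$ containing $x$. Take intersections at limit ordinals. The process ends with a connected set $F_\gamma$. The \textit{layers} $L_\alpha=F_\alpha\setminus F_{\alpha+1}$, $\alpha<\gamma$, are closed and pairwise disjoint.

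For each $B'\in\mathcal B$ that meets infinitely many of these layers, form the sequence of the first $\omega$ layers that it meets. There are only countably many triples $\langle B,x,B'\rangle$. List the resulting sequences as $(H_{i,n})_{n<\omega}$, $i<\omega$, adding sequences of empty sets if necessary. Then (i) holds.

Let $S$ be as in (ii). Write $X\setminus S=U\cup V$, where $U$ and $V$ are disjoint non-empty open sets and $U\cap Y\neq\varnothing$. Choose $B\in\mathcal B$ with $B\subseteq U$ and $B\cap Y\neq\varnothing$, choose $x\in D\cap V$, and consider the sequence $(F_\alpha)_{\alpha\leq\gamma}$ belonging to $B$ and $x$.

The closed connected set $F_\gamma$ does not contain $Y$, so it has empty interior. As $x\in V\cap F_\gamma$, this intersection is not open in $X$. Let $\lambda\leq\gamma$ be least such that $V\cap F_\lambda$ is not open. We have $\lambda>0$ because $V\cap F_0=V$. If $\alpha<\lambda$, then $V\cap F_{\alpha+1}$ and $V\cap L_\alpha$ are relatively open in the open set $V\cap F_\alpha$, so both are open in $X$. In particular, $\lambda$ is a limit ordinal.

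If $\alpha<\lambda$ and $L_\alpha$ meets $V$, then $L_\alpha$ meets $S$. Otherwise
$$V\cap L_\alpha=(X\setminus U)\cap L_\alpha$$
would be a non-empty clopen proper subset of $X$.

Now take $v\in V\cap F_\lambda$ which is not an interior point of that set, and $B'\in\mathcal B$ with $v\in B'\subseteq V$. Suppose $B'$ meets $L_\alpha$ for only finitely many $\alpha<\lambda$. Then $B'\cap F_\lambda=B'\cap F_\alpha$ for some $\alpha<\lambda$. This set is open, contrary to the choice of $v$. So $B'$ meets infinitely many layers with index below $\lambda$. The first $\omega$ layers that it meets are among these, and each of them meets $S$.\end{proof}

Fix sets $H_{i,n}$ as in Lemma \ref{key}. For $g\in\omega^\omega$ put
$$N_g=\bigcup_{i<\omega}H_{i,g(i)}.$$
By Lemma \ref{key}(ii), $N_g$ meets every separator that does not contain $Y$. For $x\in X$ define $\varphi_x\in\omega^\omega$ by letting $\varphi_x(i)$ be the unique $n$ with $x\in H_{i,n}$, or $0$ if there is none. Then
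\begin{equation}\label{avoid}
g(i)\neq\varphi_x(i)\text{ for all }i\quad\Longrightarrow\quad x\notin N_g.
\end{equation}

\begin{ut}\label{helly}If $X$ has no dispersion point, then there is a family of at most $\cov$ non-degenerate connected subsets of $X$ with empty intersection.\end{ut}

\begin{proof}Since $X\setminus Y$ is Lindel\"of, $Y$ is the intersection of countably many closed connected sets with non-empty interior. These sets suffice if $Y=\varnothing$. If $Y=\{y\}$, add to them a non-degenerate connected set that misses $y$. There is one because $y$ is not a dispersion point.

Suppose $Y$ contains two points $y_0\neq y_1$. Each set $N_g\cup\{y_j\}$ meets every separator of $X$, so it is dense and connected by Lemma \ref{meet}. Let $G$ be given by (F1). Then $\bigcap_{g\in G}N_g=\varnothing$ by \eqref{avoid}. Hence the family $\{N_g\cup\{y_j\}:g\in G,\ j<2\}$ has empty intersection.\end{proof}

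\begin{ut}\label{erdos}\
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\cov<\cf(\cc)$, then $X$ has a non-degenerate connected subset $N$ with $|X\setminus N|=\cc$.
\item If every non-degenerate connected subset of $X$ is co-countable, then $\cov=\cc$ and $\non=\aleph_1$.
\end{enumerate}
\end{ut}

\begin{proof}If $Y\neq X$, then $X$ has a non-degenerate closed connected proper subset. Its complement has cardinality $\cc$, which settles both parts. So assume $Y=X$. No separator contains $Y$, and therefore every $N_g$ is dense and connected.

By (F1) and \eqref{avoid}, $X$ is the union of $\cov$ sets of the form $X\setminus N_g$. If $\cov<\cf(\cc)$, then one of them has cardinality $\cc$. This proves (i).

Under the hypothesis of (ii), every $X\setminus N_g$ is countable, so the same covering gives $\cov=\cc$. By (F2) and \eqref{avoid}, each subset of $X$ of cardinality less than $\non$ is covered by countably many sets $X\setminus N_g$, and is therefore countable. Thus $\non=\aleph_1$.\end{proof}

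\section{Examples in the plane}\label{examples}

Let $C$ be the middle-thirds Cantor set. Define continuous involutions $\sigma$ and $\tau$ of $C$ by $\tau(c)=1-c$, $\sigma(0)=0$, and
$$\sigma(c)=5\cdot3^{-n}-c\quad\text{for }c\in C\cap[2\cdot3^{-n},3\cdot3^{-n}],\ n\geq1.$$
In the usual binary coding of $C$, the map $\tau$ changes every digit and $\sigma$ changes the digits after the first $1$. So $\sigma\tau$ is the dyadic adding machine, and all of its forward orbits are dense.

The bucket-handle continuum $K$ is formed by joining each $\langle c,0\rangle$ to $\langle\tau(c),0\rangle$ by an upper semicircle and to $\langle\sigma(c),0\rangle$ by a lower semicircle. It is indecomposable, and its non-degenerate proper subcontinua are arcs; see \cite[\S48 V]{kur} and \cite{lip}.

Define a continuous surjection $q:C\times[0,1]\to K$ by letting $q(c,\cdot)$ run at constant speed from the bottom of the lower semicircle at $\langle c,0\rangle$, through that point, to the top of the upper one. (For $c=0$ it starts at the origin.) The only identifications made by $q$ are
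$$q(c,0)=q(\sigma(c),0)\quad\text{and}\quad q(c,1)=q(\tau(c),1).$$
So $q$ maps $C\times(0,1)$ homeomorphically onto an open subset of $K$. The complementary set $q[C\times\{0,1\}]$ contains no arc.

From now on the letter $W$ denotes a non-empty clopen subset of $C$. For dense $L\subseteq C$, a \textit{fence over $L$} is the union of two continuous functions $f^-,f^+:L\cap W\to(0,1)$ whose ranges lie in disjoint compact subintervals of $(0,1)$. The following criterion will be used for both examples. A related way of assembling widely-connected sets in $K$ is given in \cite[Proposition 1]{lip}.

\begin{ul}\label{crit}Let $L$ be dense in $C$, and let $Z\subseteq L\times[0,1]$. Suppose that:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item for each $c\in L$, the set $\{y:\langle c,y\rangle\in Z\}$ is dense in $[0,1]$ and has empty interior; and
\item for each $W$, the set $Z$ meets every continuous function $g:L\cap W\to[0,1]$.
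\end{enumerate}
Then $X=q[Z]$ is widely-connected and has no dispersion point. If $\Gamma$ is a fence over $L$, then every non-degenerate connected subset of $X$ meets $q[Z\cap\Gamma]$.\end{ul}

\begin{proof}Suppose $X$ is not connected. Then $X$ is covered by two disjoint non-empty open subsets of $K$. Let $U$ and $V$ be their preimages under $q$, and let $\pi:C\times[0,1]\to C$ be the projection.

We first show that $\pi[U]\cap\pi[V]=\varnothing$. For $O\subseteq L$, say that an interval $[a,b]$ is \textit{split over $O$} if one of $O\times\{a\}$ and $O\times\{b\}$ lies in $U$ and the other lies in $V$. If the projections meet, then some interval is split over some $L\cap W$.

Suppose $[a,b]$ is split over a clopen subset $O$ of $L$, and let $c\in O$. By (a), there are $a=y_0<\dots<y_k=b$ with $\langle c,y_j\rangle\in U\cup V$ and $y_{j+1}-y_j\leq(b-a)/2$. One of the intervals $[y_j,y_{j+1}]$ is split over $\{c\}$, and hence over a neighborhood of $c$. So $O$ can be partitioned into countably many clopen sets, over each of which a subinterval of at most half the length is split. Repeat this in each piece, and continue. For $c\in L\cap W$ we get a nested sequence of intervals converging to a point $g(c)$, and $g$ is continuous. Every point of $g$ lies in $\overline U\cap\overline V$, which misses $U\cup V\supseteq Z$. This contradicts (b).

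Thus $\pi[U]$ and $\pi[V]$ are disjoint open sets. Their union contains $L$, so it is dense. Suppose $W\subseteq\pi[U]$ and $\sigma[W]\subseteq\pi[V]$. By (b) there is $c\in W$ with $\langle c,0\rangle\in Z$, and this point must be in $U$. Since $q(c,0)=q(\sigma(c),0)$, we get $\sigma(c)\in\pi[U]\cap\pi[V]$, which is impossible. So the open set $\sigma[\pi[U]]$ misses $\pi[V]$, and is therefore contained in $\overline{\pi[U]}$. The same holds for $\tau$. It follows that $\overline{\pi[U]}$ is mapped into itself by $\sigma\tau$, so it equals $C$. This contradicts $V\neq\varnothing$. Hence $X$ is connected.

If a non-degenerate connected $N\subseteq X$ is not dense in $X$, then its closure in $K$ is an arc. So $N$ contains an arc, and hence an arc in $q[C\times(0,1)]$. Then $Z$ contains a vertical interval, contrary to (a). Thus $X$ is widely-connected.

If $X\setminus\{x\}$ were the union of two disjoint non-empty open sets, then either of them together with $x$ would be connected, non-degenerate and not dense. So $X\setminus\{x\}$ is connected for every $x$, and $X$ has no dispersion point.

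Finally, let $\Gamma=f^-\cup f^+$ be a fence with $f^-<f^+$ on $L\cap W$. Put
$$M=\{\langle c,y\rangle\in Z:c\in W\text{ and }f^-(c)<y<f^+(c)\}.$$
This set lies in a compact subset of $C\times(0,1)$. So $q[M]$ is open in $X$, and its boundary in $X$ is contained in $q[Z\cap\Gamma]$. By (a), $q[M]$ is neither empty nor dense. Every dense connected subset of $X$ must meet its boundary.\end{proof}

We can now answer Question (A).

\begin{ue}\label{e1}There is a widely-connected plane set in which any fewer than $\cov$ non-degenerate connected subsets have a common point. In particular, there is a biconnected plane set without a dispersion point.\end{ue}

\noindent\textit{Construction Phase I.} Let $E$ be the set of all subsets of the binary tree $2^{<\omega}$, with its Cantor set topology. Let $\Phi\subseteq E$ be the countable collection of finite sets. For $t\in2^\omega$, let $E_t$ be the collection of infinite subsets of the branch $\{t\restriction n:n<\omega\}$. The sets $E_t$ are pairwise disjoint.

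Identify $E^\omega$ with a Cantor set in $(0,1)$, and put
$$\Delta=C\times\Phi^\omega\subseteq C\times(0,1).$$
Say that $\langle c,y\rangle\in C\times[0,1]$ \textit{has label $t$} if $y\in E^\omega\setminus\Phi^\omega$ and the first infinite term of $y$ belongs to $E_t$. A point has at most one label, and points of $\Delta$ have none. The relation ``$z$ has label $t$'' is Borel.

We also use an auxiliary \textit{fine topology} on $\Delta$, namely the product topology obtained by making $\Phi$ discrete. Its basic open sets are the sets $W\times[s]$, where $s\in\Phi^{<\omega}$ and $[s]=\{y\in\Phi^\omega:y\text{ extends }s\}$. In the fine topology, $\Delta$ is a perfect Polish space. This topology is meant only where it is mentioned.

\begin{ucl}\label{curve}Suppose $R\subseteq\Delta$ is finely dense in $W\times[s]$, and let $t\in2^\omega$. There is a continuous $f:W\to E^\omega$, all of whose values extend $s$, such that $f\cap R$ is dense in $f$ and every point of $f\setminus R$ has label $t$.\end{ucl}

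\begin{proof}Let $k$ be the length of $s$. We define finite clopen partitions $\mathcal P_n$ of $W$, maps $f_n:W\to[s]$ which are constant on the members of $\mathcal P_n$, and increasing finite sets $T_n\subseteq W$. Begin with $\mathcal P_0=\{W\}$, $T_0=\varnothing$, and the constant map $f_0$ with value $s^\frown\langle\varnothing,\varnothing,\dots\rangle$.

Let $\mathcal P_{n+1}$ refine $\mathcal P_n$ and consist of non-empty sets of diameter less than $2^{-n}$. Consider $O\in\mathcal P_{n+1}$, and let $y$ be the value of $f_n$ on $O$. If $O$ meets $T_n$, put $f_{n+1}=y$ on $O$. Otherwise, use fine density to choose $\langle c,y'\rangle\in R$ with $c\in O$,
$$y'(k)=y(k)\cup\{t\restriction n\},\quad\text{and}\quad y'(j)=y(j)\text{ for all }j\leq k+n\text{ with }j\neq k.$$
In this case put $f_{n+1}=y'$ on $O$, and say that $O$ is \textit{moved}. Form $T_{n+1}$ by adding to $T_n$ the points $c$ so chosen.

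Given $j<\omega$ and $u\in2^{<\omega}$, the truth of ``$u\in f_n(c)(j)$'' is independent of $n$ once $n>\max(j,|u|)$. So the maps $f_n$ converge uniformly to a continuous $f:W\to E^\omega$ whose values extend $s$. The set $T=\bigcup_nT_n$ meets every member of every $\mathcal P_n$, so it is dense in $W$. The value at a point never changes after that point enters $T$. Hence $f\restriction T\subseteq R$, and $f\cap R$ is dense in $f$.

Let $c\in W\setminus T$, and let $O_n$ be the member of $\mathcal P_n$ containing $c$. Suppose there is $m$ such that $O_{n+1}$ is not moved for any $n\geq m$. For these $n$, the set $O_{n+1}$ meets $T_n$ and contains no point of $T_{n+1}\setminus T_n$. By induction, $\varnothing\neq O_{n+1}\cap T_n\subseteq T_m$ for all $n\geq m$. Since $T_m$ is finite, this gives $c\in T_m$, a contradiction. So infinitely many $O_n$ are moved. Therefore $f(c)(k)\in E_t$, and $\langle c,f(c)\rangle$ has label $t$.\end{proof}

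Call $R\subseteq\Delta$ \textit{rich} if it is countable and somewhere dense in the fine topology. There are $\cc$ rich sets. Suppose $R$ is finely dense in $W\times[s]$. Take sufficiently long initial segments $s^-$ and $s^+$ of two distinct points of $[s]$, so that the two sets $\{y\in E^\omega:y\text{ extends }s^\pm\}$ lie in disjoint compact subintervals of $(0,1)$. Applying Claim \ref{curve} to $s^-$ and $s^+$, we obtain for each $t\in2^\omega$ a fence $\Gamma(R,t)$ over $C$ such that
\begin{equation}\label{label}
R\cap\Gamma(R,t)\text{ is dense in }\Gamma(R,t),\text{ and every point of }\Gamma(R,t)\setminus R\text{ has label }t.
\end{equation}

\vspace{2mm}

\noindent\textit{Construction Phase II.} Let $\{R_\alpha:\alpha<\cc\}$ enumerate the rich sets. Let $\{g_\alpha:\alpha<\cc\}$ enumerate those continuous functions from non-empty clopen subsets of $C$ into $[0,1]$ which miss $\Delta$. At stage $\alpha<\cc$ we make two choices.
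\begin{enumerate}[label=(\roman*)]
\item Choose $t_\alpha\in2^\omega$ different from $t_\xi$, and from the label of $z_\xi$ if it has one, for all $\xi<\alpha$. Put $\Gamma_\alpha=\Gamma(R_\alpha,t_\alpha)$.
\item Choose $z_\alpha\in g_\alpha\setminus\bigcup_{\xi\leq\alpha}\Gamma_\xi$ whose first coordinate differs from those of all $z_\xi$, $\xi<\alpha$.
\end{enumerate}
The first choice excludes fewer than $\cc$ values. The second is possible by the next claim.

\begin{ucl}The set $g_\alpha\setminus\bigcup_{\xi\leq\alpha}\Gamma_\xi$ has cardinality $\cc$.\end{ucl}

\begin{proof}Since $g_\alpha$ misses $\Delta$, every point of $g_\alpha\cap\Gamma_\xi$ has label $t_\xi$. The set $\Lambda$ of labels of points of $g_\alpha$ is analytic. So it is countable or has cardinality $\cc$ \cite[Theorem 29.1]{kec}.

If $|\Lambda|=\cc$, then $\cc$ points of $g_\alpha$ have labels outside $\{t_\xi:\xi\leq\alpha\}$, and we are done.

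If $\Lambda$ is countable, then $g_\alpha$ meets only countably many $\Gamma_\xi$, because the $t_\xi$ are distinct. Let $f$ be one of the two functions in such a fence. By \eqref{label}, $f\cap\Delta$ is dense in $f$. So the closed set on which $f$ and $g_\alpha$ agree is nowhere dense in $C$. Thus $\langle c,g_\alpha(c)\rangle\notin\bigcup_{\xi\leq\alpha}\Gamma_\xi$ for all $c$ in a comeager subset of $\dom g_\alpha$, and such a set has cardinality $\cc$.\end{proof}

Let $D$ be a countable dense subset of $[0,1]$ that misses $E^\omega$. Define
$$Z=\Delta\cup(C\times D)\cup\{z_\alpha:\alpha<\cc\}\quad\text{and}\quad X=q[Z].$$

\vspace{2mm}

\noindent\textit{Verification.} Each vertical section of $Z$ consists of the nowhere dense set $\Phi^\omega$, the countable dense set $D$, and at most one more point. Each continuous $g:W\to[0,1]$ either meets $\Delta$ or contains some $z_\alpha$. So Lemma \ref{crit} applies with $L=C$. In particular, $X$ is widely-connected and has no dispersion point.

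\begin{ucl}\label{nwd}If $N\subseteq X$ is connected and non-degenerate, then $\Delta\setminus q^{-1}[N]$ is nowhere dense in the fine topology.\end{ucl}

\begin{proof}Otherwise this set contains some $R_\alpha$. A point of $\Gamma_\alpha\setminus R_\alpha$ has label $t_\alpha$, so it is not in $\Delta\cup(C\times D)$. It differs from $z_\xi$ by (i) if $\xi<\alpha$, and by (ii) if $\xi\geq\alpha$. Therefore $Z\cap\Gamma_\alpha\subseteq R_\alpha$. Then $N$ misses $q[Z\cap\Gamma_\alpha]$, contrary to Lemma \ref{crit}.\end{proof}

Let $\mathcal N$ be a family of fewer than $\cov$ non-degenerate connected subsets of $X$. By Claim \ref{nwd}, the sets $\Delta\setminus q^{-1}[N]$, $N\in\mathcal N$, do not cover $\Delta$. So $\bigcap\mathcal N\neq\varnothing$, and Example \ref{e1} is complete.

\vspace{2mm}

Together, Theorem \ref{helly} and Example \ref{e1} characterize $\cov$ in terms of connected sets.

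\begin{uc}\label{exact}For a cardinal $\kappa\geq2$, the following are equivalent:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\kappa\geq\cov$;
\item if $X$ is a non-degenerate connected separable metric space, and every family of at most $\kappa$ non-degenerate connected subsets of $X$ has a common point, then $X$ has a dispersion point;
\item statement \textnormal{(ii)} holds for subsets of the plane.
\end{enumerate}
\end{uc}

We turn to Question (B). Under CH, the next example gives Rudin's theorem \cite{rud1}.

\begin{ue}\label{e2}If $\cov=\cc$, then there is a widely-connected plane set $X$ such that $|X\setminus N|<\cc$ for every non-degenerate connected $N\subseteq X$.\end{ue}

\noindent\textit{Construction.} A \textit{curve} is a continuous real function $g$ whose domain is a dense $G_\delta$-subset of a non-empty clopen set $W(g)\subseteq C$. Say that $g$ is \textit{defined over} a set $L\subseteq C$ if $L\cap W(g)\subseteq\dom g$.

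Enumerate the curves as $\{g_\alpha:\alpha<\cc\}$ and the closed subsets of $C\times\mathbb R$ as $\{F_\alpha:\alpha<\cc\}$. Enumerate the countable subsets of $C\times\mathbb R$ as $\{A_\alpha:\alpha<\cc\}$, listing each one $\cc$ times.

We recursively define a set $I\subseteq\cc$ and distinct points $c_\alpha\in\dom g_\alpha$ for $\alpha\in I$, and we \textit{reserve} certain curves. Write
$$L_\alpha=\{c_\xi:\xi\in I\cap\alpha\}\quad\text{and}\quad P_\alpha=\{\langle c_\xi,g_\xi(c_\xi)+r\rangle:\xi\in I\cap\alpha,\ r\in\mathbb Q\}.$$
Call a curve $f$ \textit{$\alpha$-admissible} if it is defined over $L_\alpha$, and $f\cap P_\alpha$ is dense in $f$ and contained in $A_\alpha$.

At stage $\alpha$, first ask whether there are $\alpha$-admissible curves $f^-$ and $f^+$, with $W(f^-)=W(f^+)$, whose ranges lie in disjoint compact subintervals of $(0,1)$. If so, reserve one such pair.

Next, put $\alpha$ into $I$ if and only if $g_\alpha$ is defined over $L_\alpha$ and misses $P_\alpha$. In that case choose $c_\alpha\in\dom g_\alpha\setminus L_\alpha$ so that the following hold for all $\xi\leq\alpha$ and $r\in\mathbb Q$:
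\begin{enumerate}[label=(C\arabic*)]
\item $g_\xi$ and the curves reserved at stage $\xi$ are defined over $\{c_\alpha\}$;
\item $\langle c_\alpha,g_\alpha(c_\alpha)+r\rangle$ is not on a curve reserved at stage $\xi$;
\item if $\langle c_\alpha,g_\alpha(c_\alpha)+r\rangle\in F_\xi$, then $\langle c,g_\alpha(c)+r\rangle\in F_\xi$ for all $c\in\dom g_\alpha$ sufficiently near $c_\alpha$.
\end{enumerate}
There are fewer than $\cc=\cov$ requirements, so it suffices to check that each excludes a meager set. This is clear for (C1). Condition (C3) excludes the relative boundary of a closed subset of $\dom g_\alpha$.

For (C2), let $f$ be reserved at stage $\xi$. Suppose $g_\alpha+r$ and $f$ agree on a dense subset of some $W\subseteq W(g_\alpha)\cap W(f)$. Then they agree at all points of $W$ where both are defined. By admissibility there is $c\in W$ with $\langle c,f(c)\rangle\in P_\xi$. As $c\in L_\alpha$, we have $c\in\dom g_\alpha$. So $g_\alpha(c)=f(c)-r$, and $g_\alpha$ meets $P_\alpha$. This contradicts $\alpha\in I$. Hence (C2) excludes a nowhere dense set.

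At the end, put
$$L=\bigcup_{\alpha<\cc}L_\alpha,\qquad P=\bigcup_{\alpha<\cc}P_\alpha,\qquad Z=P\cap(C\times[0,1]),\qquad X=q[Z].$$

\vspace{2mm}

\noindent\textit{Verification.} By construction, $P$ meets every curve that is defined over $L$. Considering constant curves, we see that $L$ is dense in $C$. Every continuous $g:L\cap W\to[0,1]$ extends continuously to a $G_\delta$-subset of $W$ \cite[Theorem 3.8]{kec}, and the extension is a curve defined over $L$. So $g$ meets $Z$. The vertical sections of $Z$ over $L$ are countable and dense. Thus Lemma \ref{crit} applies, and $X$ is widely-connected.

By (C1), a pair reserved at stage $\alpha$ restricts to a fence $\Gamma$ over $L$. By (C2) and admissibility, $Z\cap\Gamma\subseteq A_\alpha$. In view of Lemma \ref{crit}, it remains to prove the following:
\begin{equation}\label{goal}
\text{if $A\subseteq Z$ and $|A|=\cc$, then a pair is reserved at some stage $\beta$ with $A_\beta\subseteq A$.}
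\end{equation}

Fix such an $A$. A \textit{box} is a set $W\times J$, where $J$ is a bounded open interval with rational endpoints. We call $W$ its \textit{base}. There are countably many boxes.

\begin{ucl}\label{boxes}There are a countable set $A'\subseteq A$, with at most one point on each vertical line, and a non-empty family $\mathcal R$ of boxes such that:
\begin{enumerate}[label=(R\arabic*)]
\item every box in $\mathcal R$ meets $A'$, and every point of $A'$ lies in arbitrarily small boxes from $\mathcal R$;
\item if $W\times J\in\mathcal R$, $\langle c,y\rangle\in P$ and $c\in W$, then there are arbitrarily small boxes $W'\times J'\in\mathcal R$ with $c\in W'$ and $\overline{J'}\subseteq J\setminus\{y\}$;
\item if $W\times J\in\mathcal R$ and $W'\subseteq W$, then $W'\times J\in\mathcal R$.
\end{enumerate}
\end{ucl}

\begin{proof}We repeatedly use $\cf(\cc)>\omega$. There are $r\in\mathbb Q$ and $I_0\subseteq I$ with $|I_0|=\cc$ such that $a_\alpha:=\langle c_\alpha,g_\alpha(c_\alpha)+r\rangle\in A$ for all $\alpha\in I_0$. Let $F$ be the set of points each of whose neighborhoods contains $\cc$ of these $a_\alpha$. By second countability, fewer than $\cc$ of the $a_\alpha$ lie outside $F$. Also $F$ is closed, say $F=F_\xi$. Put $I_1=\{\alpha\in I_0:\alpha\geq\xi\text{ and }a_\alpha\in F\}$.

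For $\alpha\in I_1$, use (C3) to restrict $g_\alpha+r$ to a clopen neighborhood of $c_\alpha$, obtaining a curve $h_\alpha$ with $a_\alpha\in h_\alpha\subseteq F$. Since $\alpha\in I$, this curve misses $P_\alpha$ and is defined over $L_\alpha$. By (C1) at stages $\geq\alpha$, it is defined over $L$.

Say that $h_\alpha$ \textit{crosses} the box $W\times J$ if $W\subseteq W(h_\alpha)$ and $h_\alpha[W\cap\dom h_\alpha]\subseteq J$. For each box that is crossed by $h_\alpha$ for fewer than $\cc$ indices $\alpha\in I_1$, discard those indices. Let $I_2$ be the set of remaining indices, so that $|I_0\setminus I_2|<\cc$. Let $\mathcal R$ consist of the boxes crossed by some $h_\alpha$ with $\alpha\in I_2$. Each of them is crossed by $h_\alpha$ for $\cc$ indices $\alpha\in I_2$. The set $\{a_\alpha:\alpha\in I_2\}$ is dense in $F$. Let $A'$ be a countable dense subset of it.

Every box in $\mathcal R$ is open and meets $F$, so it meets $A'$. The rest of (R1) follows from continuity of $h_\alpha$ at $c_\alpha$. For (R2), choose $\alpha\in I_2$ such that $h_\alpha$ crosses $W\times J$, and so large that $\langle c,y\rangle\in P_\alpha$. Then $h_\alpha(c)$ is defined and belongs to $J\setminus\{y\}$. Continuity at $c$ gives the required boxes. Condition (R3) is immediate.\end{proof}

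Fix $\beta<\cc$ with $A_\beta=A'$, and so large that $A'\subseteq P_\beta$.

\begin{ucl}\label{adm}For every $W\times J\in\mathcal R$ there is a $\beta$-admissible curve $f$ with $W(f)=W$ and with range in $J$.\end{ucl}

\begin{proof}Consider the pairs $p=\langle\mathcal B,T\rangle$ with the following properties:
\begin{itemize}
\item $\mathcal B$ is a finite subset of $\mathcal R$ which contains $W\times J$, and all of its members lie in $W\times J$;
\item two distinct boxes in $\mathcal B$ either have disjoint bases, or can be written $W_1\times J_1$ and $W_2\times J_2$ with $W_2\subsetneq W_1$ and $\overline{J_2}\subseteq J_1$;
\item $T$ is a finite subset of $A'\cap(W\times J)$, and each $\langle c,y\rangle\in T$ belongs to every box in $\mathcal B$ whose base contains $c$.
\end{itemize}
These pairs form a countable partial order, in which a pair is extended by enlarging $\mathcal B$ and $T$.

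Let $p$ be given, and let $z=\langle c,y\rangle\in P$ with $c\in W$. We can add to $\mathcal B$ an arbitrarily small box $W'\times J'$ such that $c\in W'$, and $y\notin J'$ unless $z\in T$. To see this, let $W_1\times J_1$ be the smallest box in $\mathcal B$ whose base contains $c$. If $T$ has a point over $c$, use (R1) to take a sufficiently small box around that point. If not, apply (R2) to $W_1\times J_1$ and $z$. In either case we get $\overline{J'}\subseteq J_1$. By (R3), shrink $W'$ so that it is a proper subset of $W_1$, misses the bases that do not contain $c$, and contains no first coordinate of a point of $T$ except possibly $c$. The result is an extension of $p$.

It follows that, for $z=\langle c,y\rangle\in P_\beta$ with $c\in W$ and for $n<\omega$, the following set $D_{z,n}$ is dense. It consists of the pairs $p$ having a box $W'\times J'$ with $c\in W'$ and $J'$ shorter than $2^{-n}$, such that $y\notin J'$ or $z\in T$.

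For each non-empty clopen $O\subseteq W$, the set $D_O$ of pairs for which $T$ has a point over $O$ is also dense. For suppose $T$ has no such point. As $L$ is dense, we can add a box $W'\times J'$ as above with $W'\subseteq O$. By (R1) it contains a point of $A'$. That point can be added to $T$, because every box in $\mathcal B$ whose base meets $W'$ contains $W'\times J'$.

We have listed fewer than $\cc$ dense sets. By (F3) there is a filter meeting all of them. Let $\mathcal B^*$ and $T^*$ be the unions of its first and second coordinates. Let $G$ be the set of all $c\in W$ for which $\mathcal B^*$ has boxes $W'\times J'$ with $c\in W'$ and $J'$ arbitrarily short. Then $G$ is a $G_\delta$-set containing $L_\beta\cap W$. For $c\in G$, the nesting condition shows that the intervals of the boxes over $c$ have exactly one common point $f(c)$. The function $f:G\to J$ is continuous, since $f[G\cap W']\subseteq J'$ for every $W'\times J'\in\mathcal B^*$.

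Each point of $T^*$ is in $P_\beta$ and belongs to all boxes of $\mathcal B^*$ over its first coordinate. So $T^*\subseteq f\cap P_\beta$. The sets $D_{z,n}$ give the reverse inclusion. The sets $D_O$ show that the first coordinates of the points of $T^*$ are dense in $W$. Hence $f$ is a curve with $W(f)=W$, and $f\cap P_\beta=T^*\subseteq A_\beta$ is dense in $f$.\end{proof}

It remains to find two boxes in $\mathcal R$ with the same base, whose intervals have disjoint closures contained in $(0,1)$. Start with any $W\times J\in\mathcal R$. Since $P$ meets the zero function on $W$, there is $c\in W$ with $\langle c,0\rangle\in P$, and hence $\langle c,1\rangle\in P$. Two applications of (R2) give a box in $\mathcal R$ whose interval contains neither $0$ nor $1$. This box contains a point $a=\langle c',y\rangle$ of $A'\subseteq Z$, so its interval lies in $(0,1)$.

Apply (R2) to this box and to $a$. We get a box over $c'$ whose interval $J^-$ has closure in $(0,1)\setminus\{y\}$. By (R1) there is a box in $\mathcal R$ around $a$ whose interval has closure in $(0,1)\setminus\overline{J^-}$. By (R3), the two bases may be taken equal. Claim \ref{adm} now shows that a pair is reserved at stage $\beta$. This proves \eqref{goal} and completes Example \ref{e2}.

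\begin{uc}\label{indep}Erd\H{o}s's conjecture is independent of ZFC, both for separable metric spaces and for plane sets. If $\cc$ is regular, then the following are equivalent:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\cov<\cc$;
\item every non-degenerate connected separable metric space has a non-degenerate connected subset whose complement has cardinality $\cc$;
\item statement \textnormal{(ii)} holds for subsets of the plane.
\end{enumerate}
\end{uc}

\begin{proof}Theorem \ref{erdos}(i) gives (i)$\Rightarrow$(ii), the implication (ii)$\Rightarrow$(iii) is trivial, and Example \ref{e2} gives (iii)$\Rightarrow$(i). So (ii) and (iii) hold in the random and Sacks models, and they fail under Martin's Axiom.\end{proof}

\begin{ur}Both examples are dense in $K$. By \cite[Theorem 6(ii)]{lipb}, their Stone-\v{C}ech compactifications are indecomposable continua.\end{ur}

\section{Related questions}

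Example \ref{e1} uses a well-ordering of the continuum. It does not answer the following question from \cite{lip}.

\begin{uq}[C]Is there a Polish biconnected space without a dispersion point?\end{uq}

Our results decide Question (B) except when $\cf(\cc)\leq\cov<\cc$, which requires $\cc$ to be singular. For Rudin's stronger property, Theorem \ref{erdos}(ii) gives a necessary condition only.

\begin{uq}[D]What is the answer to \textnormal{(B)} when $\cf(\cc)\leq\cov<\cc$? Is there a combinatorial statement equivalent to the existence of a connected plane set whose non-degenerate connected subsets are all co-countable?\end{uq}

\end{document}
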